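\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\SL}{\mathrm{SL}^{\pm}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Rigidity of non-expanding random walks]{A short proof of measure
rigidity for non-expanding random walks on affine lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Aggarwal and Ghosh on stationary
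measures for non-expanding random walks on the space of affine lattices. The
proof uses cyclic shifts of the random word and the Riemann--Lebesgue lemma in
place of exponential drift. It also shows that the walk converges in law to
Haar measure from every initial distribution whose projection to the space of
lattices is Haar.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the measure classification theorem of
Aggarwal and Ghosh \cite[Thm.~1.1]{AG}. We obtain it as an immediate
consequence of a stronger equidistribution theorem, which we prove directly.

Following the work of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and
of Benoist and Quint \cite{BQ}, stationary measures on homogeneous spaces have
been classified under various expansion hypotheses, for instance by Simmons and
Weiss \cite{SW} and by Prohaska, Sert and Shi \cite{PSS}. The walks of
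\cite{AG} contract a fixed direction, so these results do not apply to them.
Aggarwal and Ghosh treat them by adapting the exponential drift of \cite{BQ}.
Their proof goes through limit measures, a suspension flow and its tail
$\sigma$-algebra, leafwise measures, the drift itself, and an analysis of
homogeneous components. None of these is needed here.

\subsection*{Random Walks}
Let $m,n\geq 1$ and $d=m+n$. Write $G'=\SL_d(\R)$ for the group of real
$d\times d$ matrices of determinant $\pm1$, and let $G=G'\ltimes\R^d$, where
$[A,v]\in G$ acts on $\R^d$ by $z\mapsto Az+v$. The quotients
\[
 \X'=G'/\SL_d(\Z),\qquad \X=G/(\SL_d(\Z)\ltimes\Z^d)
\]
are the spaces of unimodular lattices $\Lambda\subset\R^d$ and of their
translates $\Lambda+v$. They carry invariant probability measures $\mu_{\X'}$
and $\mu_\X$, and are related by the map $\pi:\X\to\X'$,
$\pi(\Lambda+v)=\Lambda$.

Fix norms on $\R^m$ and $\R^n$, and let $O(m)$ and $O(n)$ be their groups of
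linear isometries. Let $\nu$ be a probability measure on $G$ whose support $E$
is compact. We make two assumptions. First, each $g\in E$ has the form
\begin{equation}\label{eq:form}
 g^{-1}=\left[\begin{pmatrix}\rho_gO_g&\\&\rho_g^{-m/n}O'_g\end{pmatrix},
 \begin{pmatrix}-w_g\\0\end{pmatrix}\right]
\end{equation}
with $0<\rho_g<1$, $O_g\in O(m)$, $O'_g\in O(n)$ and $w_g\in\R^m$. Second,
\begin{equation}\label{eq:nofix}
 \text{no $G$-conjugate of $E$ is contained in $G'\ltimes\{0\}$.}
\end{equation}
A measure $\mu$ on $\X$ is \emph{$\nu$-stationary} if it equals
$\nu*\mu=\int g_*\mu\,d\nu(g)$.

\begin{thm}[Aggarwal--Ghosh]\label{thm:main}
The only $\nu$-stationary probability measure $\mu$ on $\X$ with
$\pi_*\mu=\mu_{\X'}$ is $\mu_\X$.
\end{thm}

Since a stationary measure satisfies $\nu^{*N}*\mu=\mu$ for all $N$, this is a
special case of the following result.

\begin{thm}\label{thm:equi}
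Let $\mu$ be any probability measure on $\X$ with $\pi_*\mu=\mu_{\X'}$. Then
for every $f\in C_c(\X)$,
\[
 \int_\X f\,d(\nu^{*N}*\mu)\longrightarrow\int_\X f\,d\mu_\X
 \qquad\text{as }N\to\infty.
\]
For fixed $f$, the convergence is uniform in $\mu$.
\end{thm}

\begin{rem}
The case $O'_g=I_n$ of Theorem \ref{thm:main} is \cite[Thm.~1.1]{AG}, and the
general case is stated in \cite[Rem.~1.3]{AG}. Theorem \ref{thm:equi} does not
appear there, although its Ces\`aro-averaged version follows from Theorem
\ref{thm:main} by compactness.
\end{rem}

\begin{rem}
Here is the idea of the proof. The $N$ cyclic shifts of a random word of length
$N$ have the same law and exactly the same dilation factor. We absorb this
common dilation into $\mu$, which does not change the projection to $\X'$. What
remains is an average of $f$ over $N$ isometries of $\R^d$. Most pairs of these
isometries are far apart, so the average is small in $L^2(\mu_\X)$ if $f$ has
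mean zero on the fibres of $\pi$. The average also keeps the modulus of
continuity of $f$ along the fibres. Its integral is therefore small against
\emph{every} measure that projects to $\mu_{\X'}$.
\end{rem}

\subsection*{Previous work}
The only earlier proof of Theorem \ref{thm:main} that we know of is the one in
\cite[\S\S2--8]{AG}. That paper also proves an independent result on random
genericity \cite[Thm.~1.7]{AG}, which we do not revisit, and combines the two
to study inhomogeneous Diophantine approximation. Khalil, Luethi and Weiss
\cite{KLW} have since treated a different, $S$-arithmetic, walk with
contracting directions, again by exponential drift.

Several of our steps have precedents. That two long words with comparable
dilations often differ by a large translation is observed in
\cite[Lem.~3.3]{AG}, where it drives the drift. The closest relative of our
cyclic shifts is in the work of Dayan, Ganguly and Weiss \cite{DGW} on affine
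walks on tori with commuting linear parts. They exchange two adjacent letters
to produce a translation, and deduce invariance of the limit measures. Lemma
\ref{lem:smooth} is a fibrewise version of the thickening argument of Margulis
\cite{Margulis}. Bounding an average of translates through its $L^2$ norm and
the decay of matrix coefficients is a device used by Venkatesh
\cite{Venkatesh}, and an $L^2$ estimate is also the last step in the
equidistribution theorem of B\'enard, He and Zhang \cite{BHZ}. Lemma
\ref{lem:decay} is a well-known elementary case of the decay of matrix
coefficients (cf.\ \cite{HM}), and Lemma \ref{lem:atoms} is the classical
argument with atoms of maximal mass. We prove all three lemmas, and use no
result from the papers cited.

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes notation and Section \ref{sec:facts} proves
the three lemmas. Section \ref{sec:shift} treats the cyclic shifts, and Section
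\ref{sec:proof} concludes the proof.

\section{Notation}\label{sec:notation}

{\bf The group.} Give $\R^d=\R^m\times\R^n$ the maximum of the two norms, and
identify $\R^m$ with $\R^m\times\{0\}$. Then $K=O(m)\times O(n)$ is a compact
subgroup of $G'$ which preserves the norm and commutes with the matrices
\[
 a_t=\begin{pmatrix}e^tI_m&\\&e^{-mt/n}I_n\end{pmatrix},\qquad t\in\R.
\]
By \eqref{eq:form}, the linear part of $g\in E$ lies in $Ka_{-\log\rho_g}$.

\medskip
{\bf The torus bundle.} The map $\pi$ is proper, and its fibre over $\Lambda$
is the torus $\R^d/\Lambda$, of volume one. For $h\in L^1(\mu_\X)$ put
\[
 \overline h(\Lambda)=\int_{\R^d/\Lambda}h(\Lambda+v)\,dv,
 \qquad\text{so that}\qquad
 \int_{\X'}\overline h\,d\mu_{\X'}=\int_\X h\,d\mu_\X.
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product
and norm of $L^2(\mu_\X)$, and $L^2_0$ for the closed subspace of functions
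with $\overline h=0$ almost everywhere. This subspace is preserved by the
unitary operators $h\mapsto h\circ k$ for $k\in K$, and by the unitary
operators
\[
 (T_vh)(x)=h(x-v),\qquad v\in\R^d.
\]
Let $\cP$ be the set of probability measures $\lambda$ on $\X$ with
$\pi_*\lambda=\mu_{\X'}$. As $\mu_{\X'}$ is $G'$-invariant, $\cP$ is preserved
by $G$ and by convolution with $\nu$.

\medskip
{\bf The self-similar measure.} For $g\in E$, the restriction of $g^{-1}$ to
$\R^m$ is the contraction $\phi_g(y)=\rho_gO_gy-w_g$. Since $E$ is compact,
$\rho=\max_{g\in E}\rho_g$ is less than $1$. Let
$M=\max_{g\in E}\|w_g\|/(1-\rho)$. Each $\phi_g$ maps the ball
$\{\|y\|\leq M\}$ into itself, so for all $b_1,\dots,b_N\in E$ and $p\leq N$,
\begin{equation}\label{eq:trunc}
 \|\phi_{b_1}\circ\dots\circ\phi_{b_N}(0)
  -\phi_{b_1}\circ\dots\circ\phi_{b_p}(0)\|\leq M\rho^p.
\end{equation}
Hence $\eta(b)=\lim_{N\to\infty}\phi_{b_1}\circ\dots\circ\phi_{b_N}(0)$ exists
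for every $b\in E^\N$, and it lies within $M\rho^p$ of
$\phi_{b_1}\circ\dots\circ\phi_{b_p}(0)$. The measure
$\alpha=\eta_*\nu^{\otimes\N}$ on $\R^m$ satisfies
$\alpha=\int(\phi_g)_*\alpha\,d\nu(g)$.

\section{Basic Facts}\label{sec:facts}

The first lemma compares an arbitrary measure in $\cP$ with $\mu_\X$.

\begin{lem}\label{lem:smooth}
For every $f\in C_c(\X)$ and $\e>0$ there is $C>0$ with the following property.
If
\[
 F=\frac1N\sum_{j=1}^NT_{v_j}(f\circ k_j)
\]
for some $N\geq1$, $k_j\in K$ and $v_j\in\R^d$, then
\[
 \int_\X|F|\,d\lambda\leq\e+C\|F\|_2\qquad\text{for all }\lambda\in\cP.
\]
\end{lem}

\begin{proof}
The set $Q=K\pi(\supp f)\subset\X'$ is compact, and $F$ vanishes outside
$\pi^{-1}(Q)$. Choose $r>0$ so small that the ball
$U=\{u\in\R^d:\|u\|\leq r\}$ injects into $\R^d/\Lambda$ for every
$\Lambda\in Q$, and that
\[
 |f(x+u)-f(x)|\leq\e\qquad\text{for all }x\in\X,\ u\in U.
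\]
The same inequality holds for $F$, because
$k_j(x+u-v_j)=k_j(x-v_j)+k_ju$ and $k_jU=U$. So if $\pi(x)\in Q$, then
\[
 |F(x)|\leq\e+\frac1{\vol(U)}\int_U|F(x+u)|\,du
 \leq\e+\frac{\overline{|F|}(\pi(x))}{\vol(U)}.
\]
The resulting bound on $|F(x)|$ is trivially true if $\pi(x)\notin Q$. Its
right-hand side depends only on $\pi(x)$, so integration against
$\lambda\in\cP$ gives
\[
 \int_\X|F|\,d\lambda\leq\e+\frac1{\vol(U)}\int_\X|F|\,d\mu_\X
 \leq\e+\frac{\|F\|_2}{\vol(U)}.\qedhere
\]
\end{proof}

The second lemma says that distant translates are almost orthogonal.

\begin{lem}\label{lem:decay}
For $f\in L^2_0$, the quantity
\[
 \omega_f(R)=\sup\bigl\{|\langle T_v(f\circ k),T_{v'}(f\circ k')\rangle|:
 k,k'\in K,\ \|v-v'\|\geq R\bigr\}
\]
tends to $0$ as $R\to\infty$.
\end{lem}

\begin{proof}
We claim that for all $h_1,h_2\in L^2_0$,
\begin{equation}\label{eq:decay}
 \langle T_vh_1,h_2\rangle\to0\qquad\text{as }\|v\|\to\infty.
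\end{equation}
Since the $T_v$ are unitary, the convergence is then uniform for $h_1,h_2$ in
the compact set $\{f\circ k:k\in K\}\subset L^2_0$. As
$\langle T_vh_1,T_{v'}h_2\rangle=\langle T_{v-v'}h_1,h_2\rangle$, this gives
the lemma.

Let $D\subset G'$ be a Borel fundamental domain for $\X'$, with Haar measure
$dA$ of total mass one. The map $(A,u)\mapsto A(\Z^d+u)$ identifies
$(D\times\R^d/\Z^d,\,dA\,du)$ with $(\X,\mu_\X)$, and turns $x\mapsto x-v$ into
$(A,u)\mapsto(A,u-A^{-1}v)$. By Fourier expansion in $u$, the functions
\[
 \psi(A)\exp(2\pi i\,q\cdot u),\qquad
 \psi\in L^2(D)\text{ real-valued},\quad q\in\Z^d\setminus\{0\},
\]
span a dense subspace of $L^2_0$. So it suffices to prove \eqref{eq:decay} for
two such functions, with data $(\psi_1,q_1)$ and $(\psi_2,q_2)$. If
$q_1\neq q_2$, the inner product vanishes. If $q_1=q_2=q$, it equals
\[
 \int_D\psi_1(A)\psi_2(A)\exp\bigl(-2\pi i\,\xi(A)\cdot v\bigr)\,dA,
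 \qquad\text{where }\xi(A)=(A^{\mathsf T})^{-1}q.
\]
This is the Fourier transform at $v$ of the finite signed measure
$\xi_*(\psi_1\psi_2\,dA)$ on $\R^d$. As $d\geq2$, the map
$\xi:G'\to\R^d\setminus\{0\}$ is an orbit map of a transitive action, hence a
submersion. Preimages of null sets are therefore null, so the measure has a
density in $L^1(\R^d)$. Now \eqref{eq:decay} follows from the
Riemann--Lebesgue lemma.
\end{proof}

The third lemma is the only place where \eqref{eq:nofix} is used.

\begin{lem}\label{lem:atoms}
The measure $\alpha$ has no atoms.
\end{lem}

\begin{proof}
Otherwise the atoms of maximal mass form a finite non-empty set
$S\subset\R^m$. For $y\in S$, the identity
$\alpha(\{y\})=\int\alpha(\{gy\})\,d\nu(g)$ forces $gy\in S$ for $\nu$-a.e.\
$g$, and hence, by continuity, for all $g\in E$. Each $g\in E$ thus maps $S$
into itself while multiplying distances in $\R^m$ by $\rho_g^{-1}>1$. So $S$ is
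a single point $y$, fixed by all of $E$. Then
$[I_d,y]^{-1}E\,[I_d,y]\subset G'\ltimes\{0\}$, contrary to \eqref{eq:nofix}.
\end{proof}

\section{The cyclic shifts}\label{sec:shift}

For a word $b=(b_1,\dots,b_N)\in E^N$, read the indices modulo $N$ and put
\[
 g_j(b)=b_{j+N}\cdots b_{j+2}\,b_{j+1}\quad(1\leq j\leq N),
 \qquad t(b)=-\sum_{l=1}^N\log\rho_{b_l}.
\]
Under $\beta_N=\nu^{\otimes N}$, each $g_j(b)$ has law $\nu^{*N}$. Since $K$
commutes with all $a_t$, the linear part of $g_j(b)$ is $k_j(b)a_{t(b)}$ for
some $k_j(b)\in K$, where $t(b)$ \emph{does not depend on $j$}. The point that
$g_j(b)$ sends to the origin is
\[
 y_j(b)=\phi_{b_{j+1}}\circ\dots\circ\phi_{b_{j+N}}(0)\in\R^m.
\]
Setting $v_j(b)=a_{t(b)}y_j(b)=e^{t(b)}y_j(b)$, we obtain
\begin{equation}\label{eq:factor}
 g_j(b)\,x=k_j(b)\bigl(a_{t(b)}x-v_j(b)\bigr)\qquad\text{for all }x\in\X.
\end{equation}
All of these quantities are continuous in $b$. We now show that most pairs of
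the vectors $v_j(b)$ are far apart.

\begin{prop}\label{prop:spread}
For every $R>0$,
\[
 \delta_N(R)=\frac1{N^2}\sum_{i,j=1}^N
 \beta_N\{b:\|v_i(b)-v_j(b)\|<R\}
\]
tends to $0$ as $N\to\infty$.
\end{prop}

\begin{proof}
Let $p=\lfloor\sqrt N\rfloor$. For all but at most $2pN$ pairs $(i,j)$, the
blocks $\{i+1,\dots,i+p\}$ and $\{j+1,\dots,j+p\}$ are disjoint modulo $N$. Fix
such a pair. The random points
\[
 z_i=\phi_{b_{i+1}}\circ\dots\circ\phi_{b_{i+p}}(0),\qquad
 z_j=\phi_{b_{j+1}}\circ\dots\circ\phi_{b_{j+p}}(0)
\]
are then independent. If $\|v_i-v_j\|<R$, then
$\|y_i-y_j\|<Re^{-t(b)}\leq R\rho^p$, and \eqref{eq:trunc} gives
$\|z_i-z_j\|\leq(R+2M)\rho^p$.

Prolong each of the two blocks of letters to an infinite word, using new
independent letters of law $\nu$. Applying $\eta$ gives two independent points
of law $\alpha$, which lie within $M\rho^p$ of $z_i$ and $z_j$ respectively.
Therefore
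\[
 \delta_N(R)\leq\frac{2p}N+
 (\alpha\otimes\alpha)\{(y,y'):\|y-y'\|\leq(R+4M)\rho^p\}.
\]
As $N\to\infty$, the right-hand side tends to the
$\alpha\otimes\alpha$-measure of the diagonal, which is zero by Lemma
\ref{lem:atoms}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:equi}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Let $\mu\in\cP$ and $f\in C_c(\X)$. The function $\overline f\circ\pi$ belongs
to $C_c(\X)$, and its integral against any measure in $\cP$, in particular
against $\nu^{*N}*\mu$, equals $\int f\,d\mu_\X$. After subtracting it from
$f$, we may assume that $\overline f=0$. We must show that
$\int f\,d(\nu^{*N}*\mu)\to0$.

For $b\in E^N$, define
\[
 F_b=\frac1N\sum_{j=1}^NT_{v_j(b)}\bigl(f\circ k_j(b)\bigr).
\]
Since each $g_j(b)$ has law $\nu^{*N}$, identity \eqref{eq:factor} gives
\begin{align*}
 \int_\X f\,d(\nu^{*N}*\mu)
 &=\int_{E^N}\int_\X\frac1N\sum_{j=1}^Nf(g_j(b)x)\,d\mu(x)\,d\beta_N(b)\\
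 &=\int_{E^N}\int_\X F_b\;d\bigl((a_{t(b)})_*\mu\bigr)\,d\beta_N(b).
\end{align*}
Fix $\e>0$, and let $C=C(f,\e)$ be given by Lemma \ref{lem:smooth}. The measure
$(a_{t(b)})_*\mu$ lies in $\cP$, so that lemma and the Cauchy--Schwarz
inequality yield
\[
 \left|\int_\X f\,d(\nu^{*N}*\mu)\right|
 \leq\e+C\left(\int_{E^N}\|F_b\|_2^2\,d\beta_N(b)\right)^{1/2}.
\]
Now fix $R>0$, and expand $\|F_b\|_2^2$ as an average of $N^2$ inner products.
In absolute value, those with $\|v_i(b)-v_j(b)\|\geq R$ are at most
$\omega_f(R)$, and the others are at most $\|f\|_2^2$. Hence
\[
 \left|\int_\X f\,d(\nu^{*N}*\mu)\right|
 \leq\e+C\bigl(\omega_f(R)+\|f\|_2^2\,\delta_N(R)\bigr)^{1/2}.
\]
The right-hand side does not involve $\mu$. Let $N\to\infty$ using Proposition
\ref{prop:spread}, then $R\to\infty$ using Lemma \ref{lem:decay}, and finally
$\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
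The measure $\mu_\X$ is $G$-invariant, hence $\nu$-stationary, and it lies in
$\cP$. If $\mu\in\cP$ is $\nu$-stationary, then $\nu^{*N}*\mu=\mu$ for all $N$.
Theorem \ref{thm:equi} gives $\int f\,d\mu=\int f\,d\mu_\X$ for every
$f\in C_c(\X)$, so $\mu=\mu_\X$.
\end{proof}

\end{document}
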